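\documentclass[a4paper]{amsart}
\usepackage[textwidth=15cm,top=3cm,bottom=3cm,hcentering]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\del}{\partial}
\newcommand{\delb}{{\bar\partial}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Pinf}{\mathcal{P}_\infty^{pp}}
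\newcommand{\BC}{H_{\mathcal{BC}}}
\newcommand{\HA}{H_{\mathcal{A}}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Path}{\operatorname{Path}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Palg}{\Pp\text{-}\mathrm{Alg}}
\newcommand{\ash}{\text{!`}}

\title{Pluripotential homotopy transfer and the classification of minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a pluripotential homotopy transfer theorem for homotopy algebras over an arbitrary operad in bicomplexes. The resulting minimal models are unique and classify algebras up to pluripotential weak equivalence. Under the $\del\delb$-property the classification is linear: the homotopy types with a given cohomology algebra form a product of operadic cohomology groups, and strong formality is the vanishing of one natural class. We also identify pluripotential homotopy types with bifiltered homotopy types. As applications, strong formality is preserved under domination, and for compact K\"ahler manifolds it coincides with real mixed Hodge formality.
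\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The differential forms on a complex manifold $X$ constitute a commutative bidifferential bigraded algebra $\Aa_X$, or cbba. Pluripotential homotopy theory \cite{Ste25} studies such algebras up to the maps inducing isomorphisms on
\[
\BC=\frac{\ker\del\cap\ker\delb}{\operatorname{im}\del\delb}
\qquad\text{and}\qquad
\HA=\frac{\ker\del\delb}{\operatorname{im}\del+\operatorname{im}\delb}.
\]
An algebra is \emph{strongly formal} \cite{MiSte24} if it is equivalent in this sense to one with $\del=\delb=0$. This implies the $\del\delb$-property, but is more restrictive. It is obstructed by the ABC-Massey products of \cite{AnTo15}, which can be non-zero on compact K\"ahler manifolds \cite{PSZ24}. On the positive side, compact hyperk\"ahler manifolds were recently shown to be strongly formal \cite{Con26}.

Sopena-Gilboy \cite{SG26} brought homotopy transfer into this setting. For a Koszul operad $\Pp$ concentrated in bidegree $(0,0)$, she defines $\Pinf$-algebras and proves that they have the same homotopy category as $\Pp$-algebras. Her transfer theorem starts from a strictly associative or commutative algebra $A$. It produces a $\Pinf$-structure on a \emph{minimal} bicomplex $H$, meaning that $\del\delb=0$ on $H$, and an $\infty$-weak equivalence $H\rightsquigarrow A$. It does not address the uniqueness of this structure, nor which structures occur.

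We first remove the hypotheses on the operad and on the algebra, and prove uniqueness. We define $\Pinf$-algebras for every operad $\Pp$ in bicomplexes, which may have non-trivial differentials and operations of arity $0$ and $1$. For Koszul operads our results also hold with the definition of \cite{SG26}.

\begin{thmintro}\label{intro:transfer}
Let $\Pp$ be any operad in bicomplexes.
\begin{enumerate}
\item Given a $\Pinf$-algebra $A$ and a contraction $(f,g,h)$ of $A$ onto a bicomplex $B$, there is a $\Pinf$-structure on $B$ for which $f$ and $g$ both extend to $\infty$-weak equivalences, with composite $\id_B$.
\item Every $\Pinf$-algebra has a minimal model, unique up to $\infty$-isomorphism.
\item The homotopy categories of $\Pp$-algebras and of $\Pinf$-algebras are equivalent. Minimal models give a bijection from weak equivalence classes of $\Pp$-algebras to $\infty$-isomorphism classes of minimal $\Pinf$-algebras.
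\end{enumerate}
\end{thmintro}

This contains Theorems 3 and 4 of \cite{SG26}, and is the full analogue of Kadeishvili's theorem \cite{Ka80}. We deduce that the minimal $A_\infty^{pp}$-model of a cbba already determines its homotopy type as a unital commutative algebra (Theorem~\ref{theo:comass}).

In the classical theory, minimal structures are the solutions of a quadratic equation modulo a non-linear group action. Under the $\del\delb$-property, which holds for all compact K\"ahler manifolds, both become linear, and we can list all minimal models. Denote by $\mathrm{H}^w_\Pp(H,H')^{p,q}$ the operadic cohomology in weight $w$ and bidegree $(p,q)$, and set
\[
\EE(H,H'):=\prod_{p,q\leq -1}\mathrm{H}^{-p-q}_\Pp(H,H')^{p,q}.
\]

\begin{thmintro}\label{intro:linear}
Let $\Pp$ be an operad with trivial differentials. Every $\Pp$-algebra $A$ with the $\del\delb$-property and cohomology algebra $H$ has a canonical class $\theta(A)\in\EE(H,H)$, and:
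\begin{enumerate}
\item $\theta$ is a bijection from the weak equivalence classes of such algebras, with their cohomology identified with $H$, onto the vector space $\EE(H,H)$.
\item If $A'$ is another such algebra, with cohomology $H'$, then a morphism of algebras $g\colon H\to H'$ is induced by a morphism $A\to A'$ in the homotopy category if and only if $g_*\theta(A)=g^*\theta(A')$.
\end{enumerate}
In particular, a $\Pp$-algebra $A$ is strongly formal if and only if it has the $\del\delb$-property and $\theta(A)=0$.
\end{thmintro}

For a cbba, the theorem says that each transferred operation $\mu_n^{p,q}$ with $p+q=1-n$ is a Harrison cocycle. Its class is defined whether or not the lower ones vanish, and it has no indeterminacy. These classes form a complete set of invariants and satisfy no relations. Their naturality implies that strong formality passes from a compact K\"ahler manifold to every manifold it surjects onto (Corollary~\ref{coro:domination}). We do not determine which classes are realized by compact manifolds.

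Our last result identifies the information contained in a minimal model, with or without the $\del\delb$-property.

\begin{thmintro}\label{intro:bifiltered}
For every operad $\Pp$ in bicomplexes, the total complex with its two filtrations induces an equivalence from $\Ho(\Palg)$ to the homotopy category of bifiltered $\Pp$-algebras. A compact K\"ahler manifold is strongly formal if and only if it is mixed Hodge formal over $\RR$.
\end{thmintro}

Mixed Hodge formality was introduced by Magalh\~aes \cite{Mag26}, who attaches to it a sequence of successively defined obstructions. That strong formality implies it over $\RR$ was observed by Stelzig, see \cite[Remark 5.20]{Mag26}. We prove the converse. Over $\RR$, for compact K\"ahler manifolds, the sequence of obstructions may therefore be replaced by the single class $\theta(\Aa_X)$.

Our main tool is a description of $\Pinf$-structures as certain families of ordinary homotopy algebra structures over an interval. It rests on a model, inside the polynomial forms on the interval, for the right adjoint of the inflation functor. That adjunction, its monoidal properties and the resulting dg-enrichment of bicomplexes are due to Magalh\~aes and Sopena-Gilboy \cite{MaSo}. With this model we can adapt classical arguments: Kontsevich's splitting into a minimal and a contractible part \cite{Kon03}, bar-cobar rectification \cite{GeJo94,LoVa12}, and the argument of \cite{CPRW} comparing commutative and associative algebras. An abstract transfer principle for cofibrant operads is in \cite{BM03}, and an obstruction theory for Hirsch extensions of cbba's is in \cite{Hu25}.

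Theorem~\ref{intro:linear} has precursors in Hodge theory. A real mixed Hodge structure is described by Deligne's splitting operator, whose components have types $(p,q)$ with $p,q\leq-1$; see \cite{Kap12} for a description by connections. Goncharov \cite{Gon08} and Pridham \cite{Pri09} encode the real mixed Hodge structure on the homotopy type of a compact K\"ahler manifold by derivations. We do not use these constructions, nor compare them with $\theta$. The additive content of Theorem~\ref{intro:bifiltered} is a form of the correspondence of \cite{BGG78}.

\medskip
The paper is organized as follows. Section~\ref{sec:forms} introduces the complex of forms used throughout. Theorem~\ref{intro:transfer} is proved in Sections~\ref{sec:HTT} and~\ref{sec:rect}, Theorem~\ref{intro:linear} in Section~\ref{sec:ddbar}, and Theorem~\ref{intro:bifiltered} in Section~\ref{sec:bifiltered}.

\subsection*{Notation and conventions}
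The ground field $\kk$ has characteristic zero. Bicomplexes are $\mathbb{Z}^2$-graded, with no boundedness or finiteness assumptions. Weak equivalences of bicomplexes are the pluripotential ones, and $\Ho$ denotes localization at weak equivalences. The operads $As$ and $Com$ encode non-unital algebras. All signs follow the Koszul rule.

\section{Bicomplexes and polynomial forms}\label{sec:forms}

In this section we recall the basic facts on bicomplexes, and we express pluripotential homotopies of all orders as polynomial forms on the interval.

\subsection{Bicomplexes and pluripotential weak equivalences}
Two morphisms of bicomplexes are \emph{homotopic} if their difference is $[\del,[\delb,h]]$ for some $h$ of bidegree $(-1,-1)$. A bicomplex is \emph{contractible} if its identity is homotopic to zero. Contractibility is preserved by direct sums, by direct summands, and by tensor products and internal homs $\uHom$ with arbitrary bicomplexes. A \emph{contraction} of $A$ onto $B$ consists of morphisms $f\colon A\to B$ and $g\colon B\to A$ with $fg=\id$, and a homotopy $h$ between $gf$ and $\id$. The \emph{$\del\delb$-property} is the injectivity of $\BC\to\HA$.

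We use the following facts from \cite[Section 1]{Ste25}, see also \cite{SG26}.
\begin{itemize}
\item Weak equivalences coincide with homotopy equivalences, and homotopic maps agree on $\BC$ and on $\HA$.
\item Every bicomplex $A$ splits as $H\oplus K$, with $H$ minimal and $K$ contractible. It has the $\del\delb$-property if and only if $H$ has trivial differentials. In that case $H\cong\BC(A)\cong\HA(A)$, and we call $H(A):=\BC(A)$ its cohomology.
\item A weak equivalence between minimal bicomplexes is an isomorphism.
\end{itemize}

The total complex $\Tot A=\bigoplus A^{p,q}$, with $d=\del+\delb$, has two filtrations $F^p=A^{\geq p,*}$ and $\bar F^q=A^{*,\geq q}$.

\begin{lemm}\label{lemm:detect}
A morphism of bicomplexes is a weak equivalence if and only if it is a quasi-isomorphism on every $F^p$ and on every $\bar F^q$.
\end{lemm}
\begin{proof}
We have $[\del,[\delb,h]]=[d,[\delb,h]]=-[d,[\del,h]]$. The map $[\delb,h]$ preserves $\bar F$, and $[\del,h]$ preserves $F$. So homotopy equivalences have the stated property.

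Conversely, a morphism with this property is a quasi-isomorphism on $\Tot=\bigcup F^p$. It is therefore one on $S=\mathrm{Cone}(F^p\oplus\bar F^q\to\Tot)[-1]$, which is a form of the complex of \cite{Sch07}. The map $F^p\oplus\bar F^q\to\Tot A$ has kernel $A^{\geq p,\geq q}$ and cokernel $A^{<p,<q}$. This gives a natural exact sequence
\[
0\to H^{p+q-1}(S)\to\frac{A^{p-1,q-1}}{\operatorname{im}\del+\operatorname{im}\delb}\xrightarrow{\pm\del\delb}(\ker\del\cap\ker\delb)^{p,q}\to H^{p+q}(S)\to0.
\]
Thus $H^{p+q-1}(S)=\HA^{p-1,q-1}(A)$ and $H^{p+q}(S)=\BC^{p,q}(A)$.
\end{proof}

\subsection{Bernstein forms}
Let $\Omega=\kk[t,dt]$ be the algebra of polynomial forms on the interval, and put
\[
\alpha^{p,q}=t^{-p}(1-t)^{-q},\qquad\beta^{p,q}=t^{-p-1}(1-t)^{-q-1}\,dt.
\]
For a bicomplex $V$, equip $\Omega\otimes\Tot V$ with the differential $D=d_\Omega+\del+\delb$. Call an element of degree $-n$ a \emph{Bernstein form} if it can be written as
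\[
\omega=\sum_{\substack{p+q=-n\\p,q\leq0}}\alpha^{p,q}\otimes\omega^{p,q}+\sum_{\substack{p+q=-n-1\\p,q\leq-1}}\beta^{p,q}\otimes\omega^{p,q},\qquad\omega^{p,q}\in V^{p,q}.
\]
Let $I_n$ be the set of pairs $(p,q)$ occurring in these two sums. We set $\omega^{p,q}=0$ for $(p,q)\notin I_n$.

\begin{defi}
The complex $\sB(V)\subset\Omega\otimes\Tot V$ consists of the elements $\omega$ such that $\omega$ and $D\omega$ are both Bernstein forms.
\end{defi}

We have $\alpha^{p,q}\alpha^{r,s}=\alpha^{p+r,q+s}$, $\alpha^{p,q}\beta^{r,s}=\beta^{p+r,q+s}$ and $\beta^{p,q}\beta^{r,s}=0$. So products of Bernstein forms are Bernstein forms. By the Leibniz rule we obtain chain maps $\sB(V)\otimes\sB(W)\to\sB(V\otimes W)$, which make $\sB$ lax symmetric monoidal.

\begin{lemm}\label{lemm:dictionary}
Let $\omega$ and $\eta$ be Bernstein forms of degrees $-n$ and $1-n$. Then $D\omega=\eta$ if and only if, for all $(p,q)\in I_n$,
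\begin{equation}\label{eq:dictionary}
\begin{aligned}
\del\omega^{p,q}&=q\,\omega^{p+1,q}+(-1)^{p+q+n}\eta^{p+1,q},\\
\delb\omega^{p,q}&=-p\,\omega^{p,q+1}+(-1)^{p+q+n}\eta^{p,q+1}.
\end{aligned}
\end{equation}
\end{lemm}
\begin{proof}
We compare components in $V^{p,q}$, computing with rational functions of $t$. For $p+q=1-n$, division by $\alpha^{p,q}$ gives
\[
t\,\del\omega^{p-1,q}+(1-t)\,\delb\omega^{p,q-1}=\eta^{p,q}.
\]
For $p+q=-n$, we use $d_\Omega\alpha^{p,q}=(qt-p(1-t))\beta^{p,q}$ and take the coefficient of $\beta^{p,q}$:
\[
t\,(q\omega^{p,q}-\del\omega^{p-1,q})+(1-t)(-p\omega^{p,q}-\delb\omega^{p,q-1})=\eta^{p,q}.
\]
Both identities are affine in $t$, so they are equivalent to their values at $t=1$ and $t=0$. The non-trivial ones among these are \eqref{eq:dictionary}.
\end{proof}

The equations \eqref{eq:dictionary} are those defining the inflation functor of \cite{MaSo}. We need two of its values. Let $L_n$ be the staircase bicomplex with basis $(p,q)_n$, indexed by $I_n$, and differentials
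\[
\del(p,q)_n=q\,(p+1,q)_n,\qquad\delb(p,q)_n=-p\,(p,q+1)_n.
\]
For $n\geq1$, let $T_n$ be the inflation of the complex $\kk\xrightarrow{\id}\kk$ in degrees $-n$ and $1-n$. It is the space $L_n\oplus L_{n-1}$, with $L_{n-1}$ a sub-bicomplex. On $L_n$ its differentials are given by \eqref{eq:dictionary}, reading $\omega^{p,q}$ as $(p,q)_n$ and $\eta^{p,q}$ as $(p,q)_{n-1}$. In particular $T_n/L_{n-1}=L_n$.

\begin{coro}\label{coro:B}
Let $V$ be a bicomplex.
\begin{enumerate}
\item Cycles of degree $-n$ in $\sB(V)$ are the morphisms $L_n\to V$. For $n\geq1$, elements of $\sB^{-n}(V)$ are the morphisms $T_n\to V$, and $D$ is restriction to $L_{n-1}$.
\item $\sB^0(V)=(\ker\del\cap\ker\delb)^{0,0}$. The elements of $\sB^{-1}(V)$ are the forms $t\,\delb h-(1-t)\del h+dt\,h$ with $h\in V^{-1,-1}$, and $D$ sends such a form to $\del\delb h$.
\item If $V$ is contractible, then $\sB(V)$ is acyclic.
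\item If $V$ has trivial differentials, then $\sB(V)=V^{0,0}\oplus\bigoplus_{p,q\leq-1}\beta^{p,q}\otimes V^{p,q}$, with $D=0$.
\end{enumerate}
\end{coro}
\begin{proof}
Parts (1) and (2) restate the lemma. For (3), part (2) shows that $\id_V$ is a boundary in $\sB(\uHom(V,V))$, and this dg algebra acts on $\sB(V)$. For (4), the equations give $q\omega^{p,q}=\eta^{p,q}=-p\omega^{p,q}$ when $p+q=-n$. So these components vanish for $n\geq1$, and the remaining components are unconstrained.
\end{proof}

\section{Homotopy transfer theorem}\label{sec:HTT}

We now define $\Pinf$-algebras for an arbitrary operad, and prove the existence and uniqueness of their minimal models. For the standard theory of cooperads and coalgebras we refer to \cite{GeJo94,LoVa12}.

\subsection{The category of \texorpdfstring{$\Pinf$}{homotopy P}-algebras}
We treat two situations at once.
\begin{itemize}
\item[(K)] $\Pp$ is a Koszul quadratic operad in vector spaces, placed in bidegree $(0,0)$. We set $\Pp_+=\Pp$, and $\Cc=\Pp^{\ash}$ is the Koszul dual cooperad.
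\item[(G)] $\Pp$ is any operad in bicomplexes. We let $\Pp_+=\mathrm{I}\oplus\Pp$ be the augmented operad obtained by adjoining a new operadic unit, and $\Cc$ is its bar construction. Thus $\Cc$ is spanned by rooted trees whose vertices, possibly with no inputs, are labelled by the suspension $s\Pp$.
\end{itemize}
In both cases $\Cc=\bigoplus_{w\geq0}\Cc_w$ is graded by weight, the number of vertices, and $\Cc_0=\mathrm{I}$. Each $\Cc_w$ is an $\mathbb{S}$-module in bicomplexes. An element of weight $w$ and bidegree $(p,q)$ has degree $p+q-w$, and this degree governs signs. There is an additional differential $d_\Cc$, zero in case (K), which preserves bidegree, lowers weight by one and vanishes on $\Cc_1$. There is also a twisting morphism $\kappa\colon\Cc\to\Pp_+$, supported on $\Cc_1$ and given by desuspension.

For a bicomplex $A$, let $\Cc(A)=\bigoplus_w\Cc_w(A)$ be the cofree conilpotent coalgebra, with coproduct $\Delta\colon\Cc(A)\to\Cc(\Cc(A))$. Write $\dd=d_\Omega+\del+\delb$ on $\Omega\otimes\Cc(A)$.

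Call an $\Omega$-linear map $\phi\colon\Omega\otimes\Cc(A)\to\Omega\otimes\Cc(A')$ \emph{admissible} if each of its weight components lies in $\sB\,\uHom(\Cc_w(A),\Cc_{w'}(A'))$. Then $D\phi=[\dd,\phi]$. Since $\sB$ is lax symmetric monoidal, admissible maps are stable under $D$, composition and tensor products. They are also stable under sums of maps of one degree that are finite on each element. Hence an admissible map $m$ of degree $1$ with values in $\Omega\otimes A$ extends to an admissible coderivation $\hat m$. An admissible map $f$ of degree $0$ with values in $\Omega\otimes A'$ extends to an admissible coalgebra morphism $\tilde f=\Cc(f)\Delta$.

\begin{defi}
A \emph{$\Cc$-structure} on $A$ is an admissible map $m$ of degree $1$, with components $m_w\in\sB^{1-w}\uHom(\Cc_w(A),A)$ for $w\geq1$, such that $Q=\dd+d_\Cc+\hat m$ squares to zero. Equivalently,
\begin{equation}\label{eq:MC}
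Dm+m\,d_\Cc+m\,\hat m=0.
\end{equation}
An \emph{$\infty$-morphism} $f\colon(A,m)\rightsquigarrow(A',m')$ is an admissible map of degree $0$, with components $f_w\in\sB^{-w}\uHom(\Cc_w(A),A')$ for $w\geq0$, such that $Q'\tilde f=\tilde fQ$. Equivalently,
\begin{equation}\label{eq:morphism}
Df=f\,(d_\Cc+\hat m)-m'\tilde f.
\end{equation}
Composition is that of coalgebra morphisms. We call $f$ an \emph{$\infty$-weak equivalence} if the morphism of bicomplexes $f_0\colon A\to A'$ is a weak equivalence.
\end{defi}

A $\Pp_+$-algebra with structure map $\gamma$ has the $\Cc$-structure $m=m_1=\gamma(\kappa\circ\id)$, and every $\Cc$-structure with $m=m_1$ arises in this way. In case (G), the old unit $1_\Pp$ of $\Pp$ gives a morphism of bicomplexes $e_A=m_1(s1_\Pp;-)\colon A\to A$.

\begin{defi}
A \emph{$\Pinf$-algebra} is a bicomplex $A$ with a $\Cc$-structure such that, in case (G), $e_A$ is a weak equivalence. It is \emph{minimal} if $\del\delb=0$ on $A$. A \emph{minimal model} of $A$ is a minimal $\Pinf$-algebra $H$ with an $\infty$-weak equivalence $H\rightsquigarrow A$.
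\end{defi}

\begin{rema}\label{rema:compare}
In case (K) these are the $\Pinf$-algebras and $\infty$-morphisms of \cite{SG26}, up to the usual suspension signs. Indeed, Lemma~\ref{lemm:dictionary} turns each of \eqref{eq:MC} and \eqref{eq:morphism} into the $\del$- and $\delb$-relations used there. The product of Bernstein forms is dual to the comultiplication of the staircases. For $\Pp=As$, the coefficients of $m_{n-1}$ are the $2n-3$ operations $\mu_n^{p,q}$ with $(p,q)\in I_{n-2}$. Note that we index by weight, so our $f_0$ is called $f_1$ in \cite{SG26}.
\end{rema}

\begin{lemm}\label{lemm:basic}
Let $f\colon A\rightsquigarrow A'$ be an $\infty$-morphism of $\Cc$-structures.
\begin{enumerate}
\item If $f_0$ is an isomorphism, then $f$ is an $\infty$-isomorphism.
\item If $f_0$ is a weak equivalence, then $A$ is a $\Pinf$-algebra if and only if $A'$ is.
\end{enumerate}
\end{lemm}
\begin{proof}
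We have $\tilde f=\Cc(f_0)(\id+r)$, with $r$ admissible and lowering weight. The inverse $\sum_j(-r)^j\Cc(f_0^{-1})$ is finite on each element, hence admissible. This proves (1).

In weight one, \eqref{eq:morphism} reads $Df_1=f_0m_1-m_1'\Cc(f_0)$. By Corollary~\ref{coro:B}(2), the maps $f_0e_A$ and $e_{A'}f_0$ are homotopic in case (G). This proves (2).
\end{proof}

\subsection{Transfer and uniqueness}

\begin{theo}[Homotopy Transfer Theorem]\label{theo:HTT}
Let $A$ be a $\Pinf$-algebra and let $(f,g,h)$ be a contraction of $A$ onto $B$. There is a $\Pinf$-structure on $B$ such that $f$ and $g$ extend to $\infty$-weak equivalences $A\rightsquigarrow B$ and $B\rightsquigarrow A$, whose composite $B\rightsquigarrow B$ is the identity.
\end{theo}
\begin{proof}
Write $A=B\oplus K$, where $K=\ker f$ is contractible. Since $\kk$ has characteristic zero, $\Cc_w(A)$ is the direct sum of $\Cc_w(B)$ and a contractible bicomplex. Therefore
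\[
\uHom(\Cc_w(A),A)=\uHom(\Cc_w(B),B)\oplus V_w,\qquad V_w\text{ contractible}.
\]
The first summand consists of the maps $g\,\nu\,\Cc(f)$. We say that these are \emph{supported on $B$}.

Suppose that $m_1,\dots,m_{w-1}$ are supported on $B$, for some $w\geq1$. Equation \eqref{eq:MC} expresses $Dm_w$ in terms of these maps and $d_\Cc$. Since $fg=\id$, it shows that $Dm_w$ is supported on $B$. So the component of $m_w$ in $\sB(V_w)$ is a cycle. By Corollary~\ref{coro:B}(3), it equals $Du$ for some $u\in\sB^{-w}(V_w)$.

Let $\Phi_w$ be the admissible coalgebra automorphism of $\Omega\otimes\Cc(A)$ extending $\id_A+u$. The operator $\Phi_wQ\Phi_w^{-1}$ differs from $\dd+d_\Cc$ by an admissible coderivation that lowers weight. It is therefore given by a $\Cc$-structure $m'$. Equation \eqref{eq:morphism} for $\Phi_w$ gives
\[
m'_j=m_j\quad(j<w),\qquad m'_w=m_w-Du.
\]
Thus $m'_1,\dots,m'_w$ are supported on $B$, and we continue with $m'$.

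As $\Phi_w$ is the identity in weights less than $w$, the composites $\Phi_w\cdots\Phi_1$ stabilize in each weight. Their limit is an $\infty$-isomorphism $\Phi\colon(A,m)\rightsquigarrow(A,g\,\nu\,\Cc(f))$ with linear part the identity. Equation \eqref{eq:MC} for $g\,\nu\,\Cc(f)$ implies the same equation for $\nu$, and $f$ and $g$ are strict morphisms between these two structures. The required extensions are $f\Phi$ and $\Phi^{-1}g$. Finally, $(B,\nu)$ is a $\Pinf$-algebra by Lemma~\ref{lemm:basic}(2).
\end{proof}

\begin{coro}\label{coro:minimal}
\begin{enumerate}
\item Every $\infty$-weak equivalence $\phi\colon A\rightsquigarrow A'$ of $\Pinf$-algebras has a quasi-inverse, that is, an $\infty$-morphism $\psi\colon A'\rightsquigarrow A$ such that $\psi_0$ is a homotopy inverse of $\phi_0$.
\item Every $\Pinf$-algebra has a minimal model, unique up to $\infty$-isomorphism.
\end{enumerate}
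\end{coro}
\begin{proof}
Apply Theorem~\ref{theo:HTT} to contractions of $A$ and $A'$ onto minimal bicomplexes $H$ and $H'$. This gives minimal models $g\colon H\rightsquigarrow A$ and $g'\colon H'\rightsquigarrow A'$, with left inverses $f$ and $f'$. The linear part of $f'\phi g$ is a weak equivalence of minimal bicomplexes, hence an isomorphism. By Lemma~\ref{lemm:basic}(1), we may take $\psi=g(f'\phi g)^{-1}f'$.

By (1), two minimal models of $A$ are related by an $\infty$-weak equivalence. This is an $\infty$-isomorphism for the same reason.
\end{proof}

\section{Homotopy theory of \texorpdfstring{$\Pp$}{P}-algebras}\label{sec:rect}

In this section we compare $\Pinf$-algebras with strict algebras, which completes the proof of Theorem~\ref{intro:transfer}. We then treat commutative algebras and units.

\subsection{Equivalence of homotopy categories}

\begin{theo}[Rectification]\label{theo:rect}
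The inclusion of $\Palg$ into the category of $\Pinf$-algebras and $\infty$-morphisms has a left adjoint $R$. The unit $A\rightsquigarrow R(A)$ is an $\infty$-weak equivalence.
\end{theo}
\begin{proof}
\emph{Step 1: a universal $\Pp_+$-algebra.} For a $\Pp_+$-algebra $N$, an $\infty$-morphism $u\colon A\rightsquigarrow N$ is a sequence of elements $u_w\in\sB^{-w}\uHom(\Cc_w(A),N)$ satisfying
\[
Du_w=o_w,\qquad o_w:=\big(u(d_\Cc+\hat m)-\gamma(\kappa\circ u)\Delta\big)\big|_{\Cc_w(A)}.
\]
The map $o_w$ involves only $u_0,\dots,u_{w-1}$, and it is natural in $N$.

If the equations hold in weights less than $w$, then $Do_w=0$. To see this, take $u_j=0$ for $j\geq w$. Then $\Xi=Q_N\tilde u-\tilde uQ$ is a coderivation along $\tilde u$. Its projection to $N$ vanishes in weights less than $w$ and is $-o_w$ in weight $w$, so the same is true of $\Xi$ itself. Now restrict the identity $Q_N\Xi+\Xi Q=0$ to weight $w$.

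Set $R_0=\Pp_+(A)$, with $u_0$ the inclusion. Suppose that we have constructed $R_{w-1}$ and $u_0,\dots,u_{w-1}$. By Corollary~\ref{coro:B}(1), the cycle $o_w$ is a morphism of bicomplexes $L_{w-1}\otimes\Cc_w(A)\to R_{w-1}$. Define $R_w$ as the pushout of $\Pp_+$-algebras
\[
R_{w-1}\longleftarrow\Pp_+\big(L_{w-1}\otimes\Cc_w(A)\big)\longrightarrow\Pp_+\big(T_w\otimes\Cc_w(A)\big).
\]
The map $T_w\otimes\Cc_w(A)\to R_w$ is an element $u_w$ with $Du_w=o_w$. The colimit $R_+$ of the $R_w$ thus receives an $\infty$-morphism $u$ from $A$. By construction, every $\infty$-morphism from $A$ to a $\Pp_+$-algebra factors through $u$ by a unique strict morphism.

Forgetting differentials, $R_+$ is free on $X=\bigoplus_wX_w$, where $X_w=L_w\otimes\Cc_w(A)$. Grade it by \emph{total weight}, the sum of the weights of the generators. The differentials of a generator in $X_w$ are those of $X_w$, plus coefficients of $o_w$, which have total weight less than $w$. So the associated graded of the filtration by total weight is $\Pp_+(X)$, with only its internal differentials.

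\emph{Step 2: evaluation at $t=0$.} Setting $t=0$ and $dt=0$ turns $Q$ into an ordinary codifferential $Q(0)$ on $\Cc(A)$. Only the coefficients of bidegree $(0,q)$ of $m$ and $u$ survive, so $Q(0)$ and $u(0)$ preserve $F$. Let $Y=\Pp_+(\Cc(A))$ be the ordinary cobar construction of $(\Cc(A),Q(0))$. Its differential is induced by that of $\Tot\Pp_+$ and by $Q(0)-(\kappa\circ\id)\Delta$ on generators. Equation \eqref{eq:morphism} at $t=0$ says that $u(0)$ extends to a morphism of dg algebras
\[
\Psi\colon Y\to\Tot R_+.
\]
It preserves $F$ and the total weight. On the associated graded for total weight, it is $\Pp_+(j)$, where $j\colon\Cc(A)\to\Tot X$ sends $c\in\Cc_w(A)$ to $(0,-w)_w\otimes c$.

Let $z$ run over the basis vectors of $L_w$ of degree $-w-1$. Up to non-zero scalars, the $\delb z$ are the basis vectors of degree $-w$ other than $(0,-w)_w$. Hence $\Tot L_w$, filtered by $F$, is the direct sum of the line $\kk\,(0,-w)_w$ and of the filtered contractible complexes $\langle z,dz\rangle$. So $j$ is the inclusion of a filtered direct summand with filtered contractible complement. In characteristic zero the same then holds for $\Pp_+(j)$. The filtration by total weight is bounded below and exhaustive, so $\Psi$ is a quasi-isomorphism on every $F^p$.

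\emph{Step 3: $u_0$ is a weak equivalence.} We claim that $\Tot A\hookrightarrow Y$ is a quasi-isomorphism on every $F^p$. Filter $Y$ by \emph{size}. In case (K) this is the weight in $\Pp\circ\Cc$. In case (G) it is the number of vertices labelled by $\Pp$, including the root. The part of size zero is $\Tot A$, and the associated graded has differential $\del+\delb+d_0$, where $d_0$ is as follows.

In case (K), $d_0$ is the differential of the Koszul complex $\Pp\circ_\kappa\Pp^{\ash}$, which has an equivariant contraction in positive size. In case (G), we have $Y=\Cc(A)\oplus\Pp(\Cc(A))$. Here $d_0$ is, up to sign, the isomorphism $\bigoplus_{w\geq1}\Cc_w(A)\to\Pp(\Cc(A))$ which desuspends the root of a tree. In both cases, in positive size, $d_0$ has a contraction which preserves bidegree and anticommutes with $\del$ and $\delb$. This proves the claim.

By Step 2, $u_0\colon A\to R_+$ is a quasi-isomorphism on every $F^p$. Evaluation at $t=1$ gives the same for every $\bar F^q$. So $u_0$ is a weak equivalence by Lemma~\ref{lemm:detect}.

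\emph{Step 4: the operadic unit.} In case (K), take $R(A)=R_+$. In case (G), $1_\Pp$ acts on $R_+$ by an idempotent $e$. Its image $R(A):=eR_+$ is a $\Pp$-algebra, and $e\colon R_+\to R(A)$ is the universal morphism from $R_+$ to a $\Pp$-algebra. By Lemma~\ref{lemm:basic}(2), $e$ is a weak equivalence of $R_+$. Being idempotent, it induces the identity on $\BC$ and $\HA$. Hence $R_+\to R(A)$ is a weak equivalence.
\end{proof}

\begin{theo}\label{theo:classification}
The functor $R$ and the inclusion induce inverse equivalences between the homotopy categories of $\Pinf$-algebras and of $\Pp$-algebras. Minimal models give a bijection from weak equivalence classes of $\Pp$-algebras to $\infty$-isomorphism classes of minimal $\Pinf$-algebras.
\end{theo}
\begin{proof}
The unit is an $\infty$-weak equivalence, so $R$ preserves weak equivalences by two-out-of-three. The counit is a weak equivalence by the triangle identity. This proves the first claim.

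By Corollary~\ref{coro:minimal}, weakly equivalent $\Pp$-algebras have $\infty$-isomorphic minimal models. Conversely, if $H$ is a minimal model of both $A$ and $A'$, adjunction gives weak equivalences $A\leftarrow R(H)\to A'$. Finally, every minimal $\Pinf$-algebra $H$ is a minimal model of $R(H)$.
\end{proof}

\begin{rema}\label{rema:zigzag}
A map $\BC(A)\to\BC(A')$ between the cohomologies of two $\Pp$-algebras is induced by a morphism of $\Ho(\Palg)$ if and only if it is induced by an $\infty$-morphism. Indeed, the backward arrows of a zig-zag have quasi-inverses, and an $\infty$-morphism $A\rightsquigarrow A'$ gives a zig-zag $A\xleftarrow{\sim}R(A)\to A'$.
\end{rema}

\subsection{Commutative algebras}
Unital cbba's are covered by case (G). The next lemma allows us to use the smaller models of case (K) for them as well.

\begin{lemm}\label{lemm:units}
Let $N$ be a non-unital cbba such that $\BC(N)$ has a unit, acting as the identity on $\HA(N)$. Then $N$ is weakly equivalent to a unital cbba. If two unital cbba's are connected by weak equivalences of non-unital cbba's, then they are connected by unital ones inducing the same isomorphism on $\BC$.
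\end{lemm}
\begin{proof}
Let $e\in N^{0,0}$ represent the unit. The localization $N[e^{-1}]=\operatorname{colim}(N\xrightarrow{e}N\xrightarrow{e}\cdots)$ is a unital cbba. Since $\BC$ and $\HA$ commute with filtered colimits, $N\to N[e^{-1}]$ is a weak equivalence.

For the second claim, Remark~\ref{rema:zigzag} gives non-unital weak equivalences $A\leftarrow N\to A'$. Choose $e$ as above, and let $a\in A$ and $a'\in A'$ be its images, which represent the units. Then
\[
A\to A[a^{-1}]\leftarrow N[e^{-1}]\to A'[a'^{-1}]\leftarrow A'
\]
is a zig-zag of unital weak equivalences.
\end{proof}

The following is the pluripotential version of a theorem of Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW}, and we follow their method.

\begin{theo}\label{theo:comass}
Two cbba's, both unital or both non-unital, are weakly equivalent if and only if their minimal $A_\infty^{pp}$-models are $\infty$-isomorphic.
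\end{theo}
\begin{proof}
By Lemma~\ref{lemm:units} we may ignore units. We work in case (K). Precomposition with $As^{\ash}\to Com^{\ash}$ turns minimal commutative models into minimal associative models. So only the ``if'' direction needs proof. Transport one structure along the linear part of the given $\infty$-isomorphism. We then have two $C_\infty^{pp}$-structures $m$ and $m'$ on one bicomplex $H$, related by an associative $\infty$-isomorphism with linear part the identity.

Let $\mathfrak g$ be the dg Lie algebra of admissible weight-lowering coderivations of $\Omega\otimes As^{\ash}(H)$, with differential $D$. It is complete for the weight grading. The corresponding algebra $\mathfrak h$ for $Com$ is a subalgebra, through the inclusion $Lie\subset As$. By the Poincar\'e--Birkhoff--Witt theorem, $Lie$ has a complement in $As$ which is stable under partial composition with $Lie$ on either side. It is the sum of the symmetric powers of order at least two. This gives a decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak n$, compatible with weights and with $D$, such that $[\mathfrak h,\mathfrak n]\subset\mathfrak n$.

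The isomorphism from $m$ to $m'$ is the exponential of an element of $\mathfrak g^0$. By induction on weight, it factors as $e^ce^a$ with $c\in\mathfrak n^0$ and $a\in\mathfrak h^0$. Replacing $m$ by its image under the commutative $\infty$-isomorphism $e^a$, we may assume $Q'=e^cQe^{-c}$. Then
\[
m'-m=\sum_{j\geq0}\frac{\mathrm{ad}_c^{\,j}(z)}{(j+1)!},\qquad z=[c,m]-Dc\in\mathfrak n.
\]
If $z\neq0$, its component of lowest weight is also that of $m'-m\in\mathfrak h$, which is impossible. So $m'=m$, and Theorem~\ref{theo:classification} applies.
\end{proof}

\section{Algebras with the \texorpdfstring{$\del\delb$}{ddbar}-property}\label{sec:ddbar}

Throughout this section, $\Pp$ has trivial differentials. We determine all $\Pinf$-structures on a bigraded vector space and deduce Theorem~\ref{intro:linear}.

\subsection{Classification}
Let $g\colon H\to H'$ be a morphism of $\Pp$-algebras with trivial differentials, with $\Cc$-structures $\mu$ and $\mu'$. Write $b=d_\Cc+\hat\mu$ for the bar differential of $H$. A linear map $\phi\colon\Cc_w(H)\to H'$ extends to a coderivation $\hat\phi$ along $\Cc(g)$. The formula
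\[
\delta\phi=\mu'\hat\phi-(-1)^{|\phi|}\phi\,b
\]
defines a differential which preserves bidegree and raises weight by one. Its cohomology $\mathrm H^w_\Pp(H,H')^{p,q}$ is the operadic cohomology of $H$ with coefficients in the $H$-module $H'$, see \cite[Section 12.4]{LoVa12}. In case (K), for $As$ and $Com$ and $w\geq1$, it is the Hochschild and the Harrison cohomology in arity $w+1$.

\begin{prop}\label{prop:linear}
Let $H$ and $H'$ be bicomplexes with trivial differentials.
\begin{enumerate}
\item The $\Pinf$-structures on $H$ are exactly the maps
\[
m=\mu+\sum_{p,q\leq-1}\beta^{p,q}\lambda^{p,q},
\]
where $\mu$ is a $\Pp$-algebra structure and $\lambda^{p,q}$ is any $\delta$-cocycle of weight $-p-q$ and bidegree $(p,q)$.
\item The $\infty$-morphisms $(H,m)\rightsquigarrow(H',m')$ are exactly the maps
\[
f=g+\sum_{p,q\leq-1}\beta^{p,q}\phi^{p,q},
\]
where $g$ is a morphism of $\Pp$-algebras and $\phi^{p,q}$ is a cochain of weight $-p-q-1$ and bidegree $(p,q)$ with $\delta\phi^{p,q}=\lambda'^{\,p,q}\,\Cc(g)-g\,\lambda^{p,q}$.
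\end{enumerate}
\end{prop}
\begin{proof}
By Corollary~\ref{coro:B}(4), the admissible maps of degrees $1$ and $0$ are precisely those of the displayed shapes, and $D$ vanishes on them. Since $\beta^{p,q}\beta^{r,s}=0$, the left hand side of \eqref{eq:MC} is
\[
\mu\,b-\sum\beta^{p,q}\,\delta\lambda^{p,q}.
\]
The terms have distinct bidegrees, so they must vanish separately. The equation $\mu b=0$ says that $\mu$ is a $\Pp_+$-algebra structure. In case (G), the idempotent $e_H$ is a weak equivalence if and only if it is the identity, that is, if and only if $\mu$ is a $\Pp$-algebra structure. This proves (1).

For the same reason, $\tilde f=\Cc(g)+\sum\beta^{p,q}\hat\phi^{p,q}$. So \eqref{eq:morphism} becomes
\[
0=g\mu-\mu'\Cc(g)+\sum\beta^{p,q}\big(g\lambda^{p,q}+\phi^{p,q}b-\lambda'^{\,p,q}\Cc(g)+\mu'\hat\phi^{p,q}\big).
\]
As $\phi^{p,q}$ has degree $-1$, this is (2).
\end{proof}

Let $A$ be a $\Pp$-algebra with the $\del\delb$-property and let $H=H(A)$. By Theorem~\ref{theo:HTT}, there is a minimal model $(H,m)\rightsquigarrow A$ inducing the identity on cohomology. By \eqref{eq:morphism} in weight one, $\mu=m_1$ is the $\Pp$-algebra structure induced on $H$.

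\begin{defi}
We set $\theta(A):=\big([\lambda^{p,q}]\big)_{p,q\leq-1}\in\EE(H,H)$.
\end{defi}

Two such minimal models are related by an $\infty$-isomorphism with linear part the identity, by Corollary~\ref{coro:minimal}. So $\theta(A)$ is well defined by Proposition~\ref{prop:linear}(2).

\begin{proof}[Proof of Theorem~\ref{intro:linear}]
By Remark~\ref{rema:zigzag} and Corollary~\ref{coro:minimal}, $g$ is induced by a morphism of $\Ho(\Palg)$ if and only if it is the linear part of an $\infty$-morphism between the minimal models. By Proposition~\ref{prop:linear}(2), this means that $g_*\theta(A)=g^*\theta(A')$. This proves (2).

For (1), part (2) shows that $\theta$ is invariant under weak equivalences. If $\theta(A)=\theta(A')$, then $\id_H$ extends to an $\infty$-isomorphism of minimal models. So $A$ and $A'$ are connected by weak equivalences compatible with the identifications. Given a class in $\EE(H,H)$, choose cocycles $\lambda^{p,q}$ representing it. They define a $\Pinf$-algebra $(H,m)$ by Proposition~\ref{prop:linear}(1), and $R(H,m)$ realizes the class.

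Finally, the $\del\delb$-property is invariant under weak equivalences, and $\theta$ vanishes on algebras with trivial differentials. This gives the criterion for strong formality.
\end{proof}

\begin{exam}
Let $\Pp=Com$, fix $p,q\leq-1$ and put $n=1-p-q$. Let $H$ have zero product and a basis $x_1,\dots,x_n,z$, with the $x_i$ in bidegree $(1,1)$ and $z$ in bidegree $(n+p,n+q)$. Then $\delta=0$, and there is a non-zero cochain of arity $n$ and bidegree $(p,q)$ with values in $\kk z$. So there is a cbba with the $\del\delb$-property for which $\theta$ has exactly one non-zero component, the one in bidegree $(p,q)$. Hence none of the components of $\theta$ can be omitted from the criterion for strong formality.
\end{exam}

\subsection{Strong formality in complex geometry}
By Lemma~\ref{lemm:units}, unital cbba's with the $\del\delb$-property are also classified by the groups $\EE(H,H)$ of $Com$. For a $\del\delb$-manifold $X$, we obtain a class
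\[
\theta(\Aa_X)=\big([\mu_n^{p,q}]\big)\in\prod_{n\geq3}\ \prod_{\substack{p+q=1-n\\p,q\leq-1}}\mathrm{Harr}^n\big(H(X),H(X)\big)^{p,q}
\]
which, together with the bigraded ring $H(X)$, determines the pluripotential homotopy type of $X$. By uniqueness of minimal models, it may be computed from the tree formulas of \cite{SG26}. Its first component is the class of $\mu_3^{-1,-1}$, which is shown there to give the triple ABC-Massey products.

The next result is the analogue for strong formality of the theorem of Milivojevi\'c, Stelzig and Zoller \cite{MSZ23} on rational formality.

\begin{coro}\label{coro:domination}
Let $f\colon Y\to X$ be a surjective holomorphic map of compact connected complex manifolds. Assume that $Y$ is K\"ahler or that $\dim Y=\dim X$. If $Y$ is strongly formal, then so is $X$.
\end{coro}
\begin{proof}
Let $k=\dim Y-\dim X$, and let $\omega$ be a K\"ahler form on $Y$ if $k>0$. The push-forward $c=f_*(\omega^k)$ is a closed current of degree zero, and is a positive constant. Bott--Chern cohomology can be computed with currents \cite{Sch07}. By the projection formula, $r(y)=c^{-1}f_*(\omega^ky)$ is a morphism of bigraded $\BC(X)$-modules $\BC(Y)\to\BC(X)$ with $rf^*=\id$.

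The composite $\BC(X)\to\BC(Y)\to\HA(Y)$ is injective and factors through $\HA(X)$. So $X$ has the $\del\delb$-property. Put $g=f^*$. By Theorem~\ref{intro:linear}(2),
\[
\theta(\Aa_X)=r_*g_*\theta(\Aa_X)=r_*g^*\theta(\Aa_Y)=0.\qedhere
\]
\end{proof}

\begin{rema}\label{rema:real}
Let $A$ be a strongly formal cbba over $\CC$ with a real structure $\sigma$, such as $\Aa_X$. Then the weak equivalences connecting $A$ to $H(A)$ can be chosen to commute with $\sigma$. Indeed, extend $\sigma$ antilinearly to $\Omega$ by $t\mapsto1-t$, which preserves admissibility. The choices made above are the inclusion of $H(A)$ and its retraction, the elements $u$ in Theorem~\ref{theo:HTT}, the cochains with $\delta\phi^{p,q}=\lambda^{p,q}$, and the element $e$ in Lemma~\ref{lemm:units}. Each is a point of a $\sigma$-stable affine space, and can be made invariant by averaging. The functor $R$ commutes with conjugation by its universal property.
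\end{rema}

\section{Bifiltered algebras}\label{sec:bifiltered}

In this section $\Pp$ is again an arbitrary operad in bicomplexes. We show that the total complex with its two filtrations loses no homotopical information.

\subsection{An inverse to the total complex}
A \emph{bifiltered complex} is a cochain complex $V$ with two exhaustive decreasing filtrations $F$ and $\bar F$ by subcomplexes. They need not be separated. A \emph{weak equivalence} is a morphism which is a quasi-isomorphism on every $F^p$ and on every $\bar F^q$; no condition is imposed on their intersections. The functor $\Tot$ is strong symmetric monoidal, and it preserves and reflects weak equivalences by Lemma~\ref{lemm:detect}. A \emph{bifiltered $\Pp$-algebra} is an algebra over $\Tot\Pp$ in bifiltered complexes.

Write $W^{p,q}=F^p\cap\bar F^q$, and let $W^{p,q}_n$ be its part of degree $n$. Define a bicomplex $\Gamma V$ by
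\[
(\Gamma V)^{p,q}=\big\{(v,v',v'')\in W^{p,q}_{p+q}\oplus W^{p+1,q}_{p+q+1}\oplus W^{p,q+1}_{p+q+1}\ \big|\ dv=v'+v''\big\},
\]
\[
\del(v,v',v'')=(v',0,dv'),\qquad\delb(v,v',v'')=(v'',dv'',0).
\]
These maps are well defined because $dv'=-dv''$ lies in $W^{p+1,q+1}$. The functor $\Gamma$ is right adjoint to $\Tot$. A morphism $\phi\colon\Tot A\to V$ corresponds to $a\mapsto(\phi a,\phi\del a,\phi\delb a)$, and the counit is $\varepsilon(v,v',v'')=v$. Since $\Tot$ is strong symmetric monoidal, $\Gamma$ is lax symmetric monoidal, and the adjunction lifts to $\Pp$-algebras.

\begin{lemm}\label{lemm:counit}
If $F^p+\bar F^q=V$ for all $p,q$, then $\varepsilon\colon\Tot\Gamma V\to V$ is a weak equivalence.
\end{lemm}
\begin{proof}
The hypothesis gives $W^{p,q}=W^{p+1,q}+W^{p,q+1}$. By symmetry it suffices to consider $F^r$. In degree $n$, the counit factors as
\[
\bigoplus_{p\geq r}(\Gamma V)^{p,n-p}\xrightarrow{\ \pi\ }\bigoplus_{p\geq r}W^{p,n-p}_n\xrightarrow{\ \Sigma\ }F^rV^n,
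\]
where $\pi$ takes first components and $\Sigma$ is the sum. The map $\pi$ is onto. Its kernel $M^n$ is the direct sum over $p\geq r$ of the spaces of triples $(0,z,-z)$ with $z\in W^{p+1,n-p+1}_{n+1}$. The map $\Sigma$ is also onto. Indeed, an element of $F^rV^n$ lies in some $W^{r,q}$ with $r+q\leq n$, and it can be split repeatedly.

We claim that $\pi d\colon M^{n-1}\to\ker\Sigma$ is bijective. It sends the triple given by $z\in W^{p+1,n-p}_n$ to the family with entry $z$ at $p+1$ and entry $-z$ at $p$. Looking at the smallest index shows that it is injective. Let $(z_p)\in\ker\Sigma$ be non-zero, and let $p$ be the smallest index with $z_p\neq0$. Then $z_p$ is minus the sum of the other entries, so $z_p\in W^{p+1,n-p}_n$. Adding its image removes this entry and does not increase the largest index. Surjectivity follows by induction.

Let $\xi\in\ker\varepsilon$ be a cycle of degree $n$. After subtracting an element of $dM^{n-1}$, we have $\pi\xi=0$, so $\xi\in M^n$. Then $\pi d\xi=0$ forces $\xi=0$. Thus $\varepsilon$ is onto on $F^r$, with acyclic kernel.
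\end{proof}

\begin{theo}\label{theo:bifiltered}
The functor $\Tot$ induces an equivalence from $\Ho(\Palg)$ to the homotopy category of bifiltered $\Pp$-algebras.
\end{theo}
\begin{proof}
For a bifiltered $\Pp$-algebra $V$, let $\Path V=\Omega\otimes V$, with the filtrations
\[
F^p=\{\omega\mid\omega(0)\in F^pV\},\qquad\bar F^q=\{\omega\mid\omega(1)\in\bar F^qV\}.
\]
This is a bifiltered $\Pp$-algebra. The inclusion $V\to\Path V$ is a weak equivalence, since both evaluations have acyclic kernel. The decomposition $\omega=t\omega+(1-t)\omega$ shows that Lemma~\ref{lemm:counit} applies to $\Path V$. Setting $G=\Gamma\circ\Path$, we get natural weak equivalences
\[
\Tot GV\to\Path V\leftarrow V.
\]
As $\Tot$ reflects weak equivalences, $G$ preserves them. For a $\Pp$-algebra $A$, consider the adjoint $A\to G\Tot A$ of the inclusion $\Tot A\to\Path\Tot A$. It is a weak equivalence by two-out-of-three. So $G$ induces an inverse of $\Tot$.
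\end{proof}

\subsection{Mixed Hodge formality}
A real mixed Hodge diagram, as in \cite{Mag26}, has three constituents: a real commutative dg algebra $V_\RR$, a complex one $V_\CC$ with an exhaustive filtration $F$, and a string of quasi-isomorphisms of fixed shape from $V_\RR\otimes\CC$ to $V_\CC$. It also carries weight filtrations, which we will not need. We use only that a quasi-isomorphism of such diagrams commutes with the strings and is a quasi-isomorphism at each vertex and on each $F^pV_\CC$.

The diagram of a compact K\"ahler manifold $X$ is given by its real and complex forms, with identities as comparison maps. One calls $X$ \emph{mixed Hodge formal over $\RR$} if this diagram is connected to its cohomology by quasi-isomorphisms.

\begin{theo}\label{theo:MH}
Compact K\"ahler manifolds with quasi-isomorphic real mixed Hodge diagrams have weakly equivalent cbba's. Moreover, for a compact K\"ahler manifold $X$ the following are equivalent:
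\begin{enumerate}
\item $X$ is strongly formal;
\item $X$ is mixed Hodge formal over $\RR$;
\item $\theta(\Aa_X)=0$.
\end{enumerate}
\end{theo}
\begin{proof}
Given a diagram $\mathcal V$, glue its string to the complex conjugate string along $V_\RR\otimes\CC$. We obtain a string of quasi-isomorphisms from $\overline{V_\CC}$ to $V_\CC$, with vertices $V_i$. Let $M(\mathcal V)$ be its homotopy limit, in the following form. An element consists of some $v_i\in V_i$ for each vertex and, for each arrow $\varphi\colon V_i\to V_j$, a form $\omega\in\Omega\otimes V_j$ with $\omega(0)=\varphi(v_i)$ and $\omega(1)=v_j$. This is a commutative dg algebra. Its projection to any vertex is surjective, and is a quasi-isomorphism by induction on the length of the string.

Let $F^pM(\mathcal V)$ be the preimage of $F^pV_\CC$, and let $\bar F^qM(\mathcal V)$ be the preimage of $\overline{F^qV_\CC}$. These complexes map quasi-isomorphically onto $F^pV_\CC$ and $\overline{F^qV_\CC}$. So $M$ is a functor sending quasi-isomorphisms of diagrams to weak equivalences of bifiltered algebras. For the diagram of $X$ and for its cohomology, constant families give weak equivalences from $\Tot\Aa_X$ and from $\Tot H(X)$, respectively, to the corresponding algebra $M$.

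Theorem~\ref{theo:bifiltered}, together with Lemma~\ref{lemm:units} for the units, now gives the first assertion and the implication (2)$\Rightarrow$(1). The implication (1)$\Rightarrow$(2) is the observation of Stelzig \cite{Ste25} recorded in \cite[Remark 5.20]{Mag26}. By Remark~\ref{rema:real}, it makes no difference whether real structures are required in (1). The equivalence of (1) and (3) is Theorem~\ref{intro:linear}.
\end{proof}

Theorems~\ref{theo:bifiltered} and~\ref{theo:MH} together give Theorem~\ref{intro:bifiltered}.

\end{document}
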